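# The KPZ fixed point under upper-tail conditioning: total variation limits along all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition the narrow-wedge KPZ fixed point on $H(0,1)\ge L$ and let $L\to\infty$. Liu, Liu and Ying proved finite-dimensional convergence to the half-Brownian KPZ fixed point along one edge of the affected region. We prove convergence in total variation on compact space-time sets. It holds jointly along any finite family of characteristics, including both outer edges and the two inner edges that appear after time $1$. The limits are independent narrow-wedge, half-Brownian or stationary KPZ fixed points. We also approximate the whole field, with polylogarithmic error, by an explicit function of two independent Brownian bridges.

## 1. Introduction

Let $\mathcal L$ be the directed landscape and $H(x,t)=\mathcal L(0,0;x,t)$. Put
$$\lambda=\sqrt L,\qquad E=\{H(0,1)\ge\lambda^2\},\qquad \mathbb P_\lambda=\mathbb P(\,\cdot\mid E).$$

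### 1.1 Previous results

- Liu, Liu and Ying [LLY] proved that $H(\lambda\tau+\alpha,\tau)+\lambda^2\tau+2\lambda\alpha$ converges under $\mathbb P_\lambda$, in finite-dimensional distributions, to the half-Brownian KPZ fixed point. Reflection gives the left edge separately.
- Ganguly and Hegde [GH] described the profile at time $1$, and Das and Tsai [DT] found the space-time limit shape. Nissim and Zhang [NZ] proved a one-point GUE limit for fixed $x$ and $t>1$.
- For $x=O(\lambda^{-1/2})$ and $t<1$, Liu and Wang [LW] proved finite-dimensional convergence to a minimum of two Brownian bridges. Ganguly, Hegde and Zhang [GHZ] proved that the rescaled conditioned geodesic converges weakly to a Brownian bridge. Liu and Zhang [LZ] studied a microscopic neighbourhood of $(0,1)$, a scale not considered here.
- For exponential last passage percolation, Baik, Cordaro and Tripathi [BCT] proved multipoint limits near the diagonal and two-point Gaussian limits on one side of it. They conjectured a global picture with two independent bridges [BCT, Conjecture 1.6]. Baik and Tripathi [BT] proved one-point limits in two of the three regions and on the region boundaries.

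### 1.2 New results

The characteristics of the conditional limit shape are the rays $\{(v\lambda\tau,a+\tau):\tau>0\}$, indexed by the pairs $w=(a,v)$ in the table below. They partition the half-plane $t>0$ minus the segment $\{0\}\times(0,1]$. Define
$$H^w(\alpha,\tau)=H(v\lambda\tau+\alpha,\,a+\tau)-a\lambda^2+v^2\lambda^2\tau+2v\lambda\alpha .$$
Let $\mathfrak h^w$ be **independent** KPZ fixed points with the following initial data. Here $B$ is a two-sided Brownian motion of variance $2$ with $B(0)=0$, chosen independently for each ray.

| Ray $w=(a,v)$ | Location | Initial data of $\mathfrak h^w$ |
|---|---|---|
| $a=0,\ \lvert v\rvert>1$ | unaffected region | narrow wedge |
| $a=0,\ v=\pm1$ | outer edges | $B(y)$ if $vy\le0$, otherwise $-\infty$ |
| $0<a<1,\ v=\pm1$ | Gaussian region | $B(y)$ |
| $a=1,\ v=\pm1$ | inner edges | $B(y)$ if $vy\ge0$, otherwise $-\infty$ |
| $a=1,\ \lvert v\rvert<1$ | future cone | narrow wedge |

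For $0<a<1$, and only then, we regard $H^w$ and $\mathfrak h^w$ modulo additive constants. Theorem 2 describes the constant.

Let $\pi$ be the geodesic from $(0,0)$ to $(0,1)$, which we call the *spine*. For $r\in[0,1]$ put
$$W(r)=H(\pi(r),r),\qquad \beta_\pm(r)=W(r)-\lambda^2r\pm2\lambda\pi(r),\qquad \hat\beta=(\beta_+,\beta_-)/\sqrt{2\lambda}.$$
Let $\mathbb B=(\mathbb B_+,\mathbb B_-)$ be independent standard Brownian bridges, extended by zero outside $[0,1]$.

**Theorem 1.** Let $\mathcal W$ be a finite set of rays and let $K\subset\mathbb R\times(0,\infty)$ be compact. As $\lambda\to\infty$, the law of $(H^w|_K)_{w\in\mathcal W}$ under $\mathbb P_\lambda$ converges in total variation to that of $(\mathfrak h^w|_K)_{w\in\mathcal W}$. More generally, for every bounded continuous $g$ on $C[0,1]^2$,
$$\sup_{A\text{ Borel}}\Big|\mathbb E_\lambda\big[g(\hat\beta);\,(H^w|_K)_w\in A\big]-\mathbb E[g(\mathbb B)]\;\mathbb P\big((\mathfrak h^w|_K)_w\in A\big)\Big|\longrightarrow0 .$$

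Thus the fields can be coupled to *equal* their limits on $K$ with probability tending to one. The main theorem of [LLY] is the finite-dimensional consequence for the single ray $(0,1)$. Our proof does not use it.

Put $\Gamma_w(t)=v\lambda(t-a)_+$. Let $\Gamma_{x,t}=\Gamma_w$ if $(x,t)$ lies on the ray $w$, and $\Gamma_{0,t}\equiv0$. Define
$$\Psi(x,t)=\begin{cases}-x^2/t,&|x|\ge\lambda t,\\ \lambda^2-x^2/(t-1),& t>1,\ |x|\le\lambda(t-1),\\ \lambda^2t+\min\limits_\pm\big\{\mp2\lambda x+\sqrt{2\lambda}\,\mathbb B_\pm(t\mp x/\lambda)\big\},&\text{otherwise.}\end{cases}$$

**Theorem 2.** Fix $T>1$. There are a constant $C$ and couplings of $\mathbb P_\lambda$ with $\mathbb B$ such that the following hold with probability tending to one.

(a) $\sup_{r\in[0,1]}|\beta_\pm(r)-\sqrt{2\lambda}\,\mathbb B_\pm(r)|\le C\log^7\lambda$.

(b) $|H(x,t)-\Psi(x,t)|\le C\log^7\lambda$ for all $0<t\le T$ and $|x|\le T\lambda t$.

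(c) Every geodesic from the origin to such a point stays within distance $C\log^3\lambda$ of $\Gamma_{x,t}$.

Part (a) strengthens the zero-temperature theorem of [GHZ] to a strong approximation, jointly with the weight along the spine. Part (b) makes the narrow-wedge limit of [LW] uniform and extends it to the whole Gaussian region. Together the two theorems prove the KPZ fixed point analogue of [BCT, Conjecture 1.6]. We do not treat the lattice model itself.

**Method.** We first show that geodesics follow the spine and then leave it along characteristics. This picture comes from [DDV] and the heuristics in [BCT]. It decouples the rays and reduces Theorem 1 to statements at one time per ray. These follow from the Brownian Gibbs property, a monotonicity argument, and a rank-one perturbation of the Airy kernel. A strong Feller property then upgrades the convergence to total variation.

"W.h.p." means with probability tending to one, under $\mathbb P_\lambda$ unless stated otherwise. Constants may depend on fixed parameters but not on $\lambda$, which is always large. We write $\rho=\log^3\lambda$ and $d(y,r;x,t)=-(x-y)^2/(t-r)$.

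## 2. Preliminaries

### 2.1 Quoted results

**(F1) The landscape** [DOV]. The function $\mathcal L$ is continuous, satisfies the metric composition law, and is independent over disjoint time intervals. Its law is invariant under translation, reflection, shear and $1{:}2{:}3$ scaling. In particular, under $\mathbb P$,
$$\mathcal L^w(y,\sigma;\alpha,\tau):=\mathcal L(v\lambda\sigma+y,a+\sigma;v\lambda\tau+\alpha,a+\tau)+v^2\lambda^2(\tau-\sigma)+2v\lambda(\alpha-y)$$
is a directed landscape, and $H^w(\alpha,\tau)=\max_y\{H^w(y,\sigma)+\mathcal L^w(y,\sigma;\alpha,\tau)\}$.

Geodesics exist between all time-ordered pairs of points and are almost surely unique for a fixed pair. Geodesics with converging endpoints converge subsequentially to a geodesic [DSV].

By [DOV, Corollary 10.7], for all $x,y$ and $0\le r<t\le T$,
$$|\mathcal L-d|(y,r;x,t)\le\mathsf C\,(t-r)^{1/4}\log^2(2+|x|+|y|),\qquad \mathbb P(\mathsf C>m)\le Ce^{-cm^{3/2}}. \tag{1}$$
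By [DOV, Theorem 1.7], $|\pi(r)-\pi(r')|\le\mathsf C'|r-r'|^{3/5}$ with $\mathbb P(\mathsf C'>m)\le Ce^{-cm^3}$.

We also use an elementary fact. If $p,q$ are at time distance $\tau$, and an intermediate point $z$ is at horizontal distance $D$ from the segment $pq$, then
$$d(p;q)-d(p;z)-d(z;q)\ge4D^2/\tau. \tag{2}$$
So (1) bounds the deviation of geodesics from straight lines.

**(F2) Lattice approximation** [DV, Theorems 1.7 and 1.8]. Rescaled exponential last passage percolation converges to $\mathcal L$ locally uniformly. Jointly, its geodesics between fixed pairs of points converge in the Hausdorff metric.

**(F3) The line ensemble** [CH]. The profile $H(\cdot,1)$ is the top line of the parabolic Airy line ensemble $\mathcal P_1>\mathcal P_2>\cdots$, the edge limit of $n$ nonintersecting Brownian bridges. Given everything else, $\mathcal P_1$ on an interval is a Brownian bridge of variance $2$ conditioned to stay above $\mathcal P_2$. This law is stochastically increasing in the endpoints and the obstacle. We use the rescaled ensemble for $H(\cdot,t)$, and sample its lower lines conditionally independently of $\mathcal L$ given the top line.

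Recall that a free bridge of variance $2$ and duration $D$ hits a line lying at distances $p,q$ below (or above) its two endpoints with probability $e^{-pq/D}$.

**(F4) Exact formulas** [PS, CH]. The points $(x,\mathcal P_i(x)+x^2)$ are determinantal with the extended Airy kernel
$$\mathsf K(x,a;x',b)=\begin{cases}\int_0^\infty e^{-z(x-x')}\mathrm{Ai}(a+z)\mathrm{Ai}(b+z)\,dz,&x\ge x',\\ -\int_{-\infty}^0e^{-z(x-x')}\mathrm{Ai}(a+z)\mathrm{Ai}(b+z)\,dz,&x<x'.\end{cases}$$
We use the tail estimate [BBD]
$$\mathbb P(E)\sim\frac{e^{-4\lambda^3/3}}{16\pi\lambda^3} \tag{3}$$
and, for $x>0$, the identity [Ok]
$$\int_{\mathbb R}e^{xz}\mathrm{Ai}(a+z)\mathrm{Ai}(b+z)\,dz=\frac1{\sqrt{4\pi x}}\exp\Big(\frac{x^3}{12}-\frac{(a+b)x}2-\frac{(a-b)^2}{4x}\Big). \tag{4}$$
By (4), $\mathbb Ee^{xH(0,1)}\le\int e^{xa}\mathsf K(0,a;0,a)\,da=e^{x^3/12}/\sqrt{4\pi x^3}$. The left side is also bounded for $x\in[0,1]$. Scaling therefore gives, for $\mu\ge0$,
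$$\mathbb E\,e^{2\mu\mathcal L(y,r;z,r+\tau)}\le C\exp\big(\tfrac23\mu^3\tau-2\mu(z-y)^2/\tau\big). \tag{5}$$

**(F5) The limits.** The process $\mathfrak h^{(0,1)}(\alpha,1)+\alpha^2$ is the transition process $\mathcal A_{\mathrm{BM}\to2}$ [IS, CFP]; see also [LLY, §1.3]. Its joint distribution functions are the Fredholm determinants of the kernel
$$\mathsf K(\alpha,a;\alpha',b)+\mathrm{Ai}(a)\psi_{\alpha'}(b),\qquad\psi_\alpha(b)=e^{\alpha^3/3-\alpha b}-\int_0^\infty e^{\alpha z}\mathrm{Ai}(b+z)\,dz. \tag{6}$$
The law of $B$ is invariant for the KPZ fixed point, modulo additive constants [MQR].

Two further results, from [SV] and [Wa], are stated where they are used in Section 6.

### 2.2 Correlation inequalities and locality

The next two lemmas transfer standard discrete facts to the continuum. Variants of Lemma 3(c) appear in [HP, GGH], and Lemma 4(b) is a form of the BK inequality in [GH].

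**Lemma 3.** Let $S$ be a set of time-ordered pairs of points and $\varphi$ a continuous function on $S$.

(a) $\mathbb P_\lambda(\mathcal L\ge\varphi\text{ on }S)\ge\mathbb P(\mathcal L\ge\varphi\text{ on }S)$.

(b) If $S$ is countable and $\pi_u$ denotes the geodesic of the pair $u$, then
$$\mathbb P_\lambda\big(\exists u\in S:\ \mathcal L(u)>\varphi(u),\ \pi_u\cap\pi=\emptyset\big)\le\mathbb P\big(\exists u\in S:\ \mathcal L(u)>\varphi(u)\big).$$

(c) Let $U_0,\dots,U_k\subset\mathbb R^2$ be disjoint open sets. One can couple $\mathcal L$ with independent directed landscapes $\mathcal L_0,\dots,\mathcal L_k$ so that almost surely the following holds for all $j,p,q$. If an $\mathcal L$-geodesic from $p$ to $q$ lies in $U_j$, except possibly for its endpoints, then $\mathcal L(p;q)\le\mathcal L_j(p;q)$. The same holds with $\mathcal L$ and $\mathcal L_j$ exchanged.

*Proof.* For finite $S$, the lattice versions of (a) and (b) are the Harris and van den Berg–Kesten inequalities. They pass to the limit by (F2), because disjointness of compact sets is an open condition and the one-point laws have no atoms. Then exhaust $S$, or a countable dense subset of it, by finite sets.

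For (c), take $k+1$ independent lattice environments. Form another one that uses the $j$-th environment in the rescaled set $U_j$, and the $0$-th outside all these sets. Take a joint subsequential limit of the passage times and geodesics of rational pairs. In the limit, $\mathcal L(u)=\mathcal L_j(u)$ for each rational pair $u$ whose two geodesics both lie in $U_j$.

Now let $\gamma$ be a compact path in $U_j$, and partition it finely. By (1) and (2), for pairs near two consecutive partition points, the geodesics of both landscapes lie in $U_j$. By continuity, $\mathcal L$ and $\mathcal L_j$ agree on consecutive partition points. If $\gamma$ is a geodesic for one landscape, the triangle inequality for the other gives the claim. Endpoints outside $U_j$ are handled by continuity. ∎

**Lemma 4.** Let $I$ be a compact interval and $\varphi\in C(I)$.

(a) Let $G\subset\{\mathcal P_1<\varphi\text{ on }I\}$ and $G'\subset\{\mathcal P_1>\varphi\text{ on }I\}$ be events of positive probability determined by $\mathcal P_1|_I$. Let $U=\{\mathcal P_1(x_i)\le r_i,\ 1\le i\le k\}$. Then $\mathbb P(U\mid G')\le\mathbb P(U\mid G)$.

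(b) Almost surely, $\mathbb P(\mathcal P_2\le\varphi\text{ on }I\mid\mathcal P_1)\ge\mathbb P(\mathcal P_1\le\varphi\text{ on }I)$.

*Proof.* By (F3) and Donsker's theorem, the ensemble is an iterated weak limit of nonintersecting simple random walk bridges. These are uniformly distributed on a finite distributive lattice, under pointwise maximum and minimum.

(a) Let $g,g'\ge0$ be bounded continuous functions of the top line on $I$, vanishing outside $\{f<\varphi\}$ and $\{f>\varphi\}$ respectively. Let $u$ be a continuous decreasing $[0,1]$-valued function of the top line. If $g(f)g'(f')>0$, then $f\le f'$ on $I$. Hence, for all $f,f'$,
$$[g(1-u)](f)\cdot[g'u](f')\le[g'(1-u)](f\vee f')\cdot[gu](f\wedge f').$$
The Ahlswede–Daykin four functions theorem gives $\mathbb E[g]\,\mathbb E[g'u]\le\mathbb E[g']\,\mathbb E[gu]$. This inequality survives weak limits. Now approximate $1_G,1_{G'},1_U$ in $L^1$.

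(b) Given the top walk, the others form an $(n-1)$-walk ensemble conditioned on a decreasing event. By the FKG inequality they are dominated by the unconditioned $(n-1)$-walk ensemble. Its top line has the same scaling limit $\mathcal P_1$. Pass to the limit with continuous test functions as in (a). ∎

## 3. Proof of Theorem 2

Let $\Omega=\{\mathsf C\le\lambda^3,\ \mathsf C'\le\lambda^2\}$. By (F1) and (3), $\mathbb P(\Omega^c)=o(\mathbb P(E))$, so $\Omega$ holds w.h.p.

### 3.1 Regularity of the spine

**Lemma 5.** W.h.p., for all $r,r'\in[0,1]$,
$$|\beta_\pm(r)-\beta_\pm(r')|\le\rho\,(1+\lambda|r-r'|). \tag{7}$$

*Proof.* It suffices to bound by $\rho$ the increments over intervals of length at most $1/\lambda$. Let $N=\lceil\lambda^{40}\rceil$. On $\Omega$, (1) gives
$$|\mathcal L(y,r;z,r+\delta)|\le\lambda^{-2}\quad\text{if }\delta\le 1/N,\ \ |y|,|z|\le2\lambda^2,\ \ |y-z|\le2\lambda^2\delta^{3/5}. \tag{8}$$
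So $\beta_\pm$ vary by $o(1)$ over time $1/N$. It remains to exclude an increment exceeding $\rho-1$ in absolute value between times $r<r'$ in $N^{-1}\mathbb Z$ with $\tau=r'-r\le1/\lambda$.

Round $\pi(r),\pi(r')$ to $y,z\in N^{-1}\mathbb Z$, and put
$$\ell_1=\mathcal L(0,0;y,r),\qquad\ell_2=\mathcal L(y,r;z,r'),\qquad\ell_3=\mathcal L(z,r';0,1),$$
where a term of zero duration is $0$. Reroute each of the three corresponding pieces of $\pi$ during its first and last $1/(3N)$ time units. By (8), $\ell_i$ is at least the weight of the $i$-th piece minus $4\lambda^{-2}$. Since $\sum\ell_i\le W(1)$, it also exceeds that weight by at most $8\lambda^{-2}$. So on $E\cap\Omega$ a large increment implies, for some $\theta\in\{-1,1\}$,
$$\sum_i\ell_i\ge\lambda^2-\lambda^{-1},\qquad\theta(\ell_2-\lambda^2\tau)+2\lambda|z-y|\ge\rho/2 .$$

For deterministic $r,r',y,z$, the $\ell_i$ are independent under $\mathbb P$. Multiply the two inequalities by $2\lambda$ and $2$, add them, and apply the exponential Markov inequality with (5). Their joint probability is at most
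$$C\exp\Big(-\tfrac43\lambda^3-\rho+\big(2\lambda+\tfrac23\theta\big)\tau+4\lambda|z-y|-\frac{2(\lambda+\theta)(z-y)^2}\tau\Big)\le Ce^{-4\lambda^3/3-\rho},$$
where we used $\tau\le1/\lambda$. On $\Omega$ there are polynomially many choices of $(r,r',y,z,\theta)$. A union bound and (3) finish the proof. ∎

Since $\pi=(\beta_+-\beta_-)/(4\lambda)$, (7) also gives
$$|\pi(r)-\pi(r')|\le\frac\rho{2\lambda}(1+\lambda|r-r'|),\qquad\sup|\pi|\le\rho. \tag{9}$$

### 3.2 A variational formula along the spine

Consider points with $0<t\le T$ and $|x|\le T\lambda t$. On $\Omega$, (1) and (2) show that all geodesics from the origin to these points stay in the box $(-\lambda^2,\lambda^2)\times[0,T]$. Under $\mathbb P$, w.h.p. $|\mathcal L-d|\le\rho$ for all pairs in this box. By Lemma 3(a,b), the following hold w.h.p. under $\mathbb P_\lambda$:

(i) $\mathcal L\ge d-\rho$ for all pairs in the box;

(ii) $\mathcal L\le d+\rho$ for all rational pairs in the box whose geodesic avoids $\pi$.

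Let $\gamma$ be any geodesic from the origin to $(x,t)$, and let $r_\gamma\le t\wedge1$ be the last time it meets $\pi$. By uniqueness of $\pi$, the two paths agree up to time $r_\gamma$.

Take points $p,q$ on $\gamma$ strictly after $r_\gamma$. No geodesic from $p$ to $q$ meets $\pi$, since otherwise concatenation would give a second geodesic from $(0,0)$ to $(0,1)$, passing through $p$. By compactness of geodesics, the same holds for rational pairs close to $(p,q)$. So (ii) and continuity give
$$\mathcal L(p;q)\le d(p;q)+\rho\quad\text{for all ordered pairs }p,q\text{ on }\gamma|_{[r_\gamma,t]}. \tag{10}$$

For $0\le r\le t\wedge1$ put $V(r)=W(r)+d(\pi(r),r;x,t)$. When $r=t$, the last term is $0$ if $x=\pi(t)$ and $-\infty$ otherwise. By (i) and (10),
$$\sup_rV(r)-\rho\le H(x,t)\le V(r_\gamma)+\rho. \tag{11}$$

For any real $v$, put $z_v(r)=x-\pi(r)-v\lambda(t-r)$. Completing the square gives
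$$V(r)=v^2\lambda^2t-2v\lambda x+\frac{1+v}2\beta_+(r)+\frac{1-v}2\beta_-(r)+(1-v^2)\lambda^2r-\frac{z_v(r)^2}{t-r}. \tag{12}$$
Choose $v$ and $r^*$ with $z_v(r^*)=0$ as follows.

1. If $|x|\ge\lambda t$, take $r^*=0$ and $v=x/(\lambda t)$.
2. If $t>1$ and $|x|\le\lambda(t-1)$, take $r^*=1$ and $v=x/(\lambda(t-1))$.
3. Otherwise take $v=1$ if $x\ge\pi(t\wedge1)$, and $v=-1$ if not. Then $vz_v(0)<0\le vz_v(t\wedge1)$, so a root $r^*$ exists.

Write $\zeta=\lambda|r-r^*|$. In every case $(1-v^2)\lambda^2(r-r^*)=-|1-v^2|\lambda\zeta$. If $|v|\le\frac12$, this is at most $-\frac34\zeta^2$. If $|v|\ge\frac12$, then (9) gives $|z_v(r)|\ge\zeta/4-1$. Using (7) and $|v|\le T$, we obtain in all cases
$$V(r)-V(r^*)\le C\rho(1+\zeta)-c\zeta^2 .$$
Combined with (11), this yields
$$H(x,t)=V(r^*)+O(\rho^2),\qquad\lambda|r_\gamma-r^*|=O(\rho). \tag{13}$$

*Proof of (c).* Before time $r_\gamma$ we have $|\gamma|\le\rho$. Afterwards, (i), (10) and (2) keep $\gamma$ within $O(\sqrt\rho)$ of the segment from $(\pi(r_\gamma),r_\gamma)$ to $(x,t)$. By (9) and (13), $\gamma$ is therefore within $O(\rho)$ of $t'\mapsto v\lambda(t'-r^*)_+$. This path equals $\Gamma_{x,t}$ in cases 1 and 2. In case 3 it is within $O(\rho)$ of $\Gamma_{x,t}$, by (9). ∎

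In cases 1 and 2, $V(r^*)$ equals $-x^2/t$ and $H(0,1)-x^2/(t-1)$ respectively. By (3), w.h.p. $0\le H(0,1)-\lambda^2\le\lambda^{-1/2}$. This proves (b) in those two regions.

In case 3, put $\theta_\pm=(t\mp x/\lambda)\wedge1$. By (9), $|z_{\pm1}(r)|\ge\lambda|r-\theta_\pm|-\rho$. So (7), (11) and (12) give, for both signs,
$$H(x,t)\le\lambda^2t\mp2\lambda x+\beta_\pm(\theta_\pm)+O(\rho^2).$$
For the sign of the chosen $v$ we have $\lambda|r^*-\theta_\pm|\le\rho$, so (13) gives equality up to $O(\rho^2)$. Therefore
$$H(x,t)=\lambda^2t+\min_\pm\{\mp2\lambda x+\beta_\pm(\theta_\pm)\}+O(\rho^2). \tag{14}$$
Put $\xi(x)=H(x,1)-\lambda^2+2\lambda|x|$. At $t=1$ the chosen sign is that of $x$, so
$$\xi(\pm x)=\beta_\pm(1-x/\lambda)+O(\rho^2),\qquad0\le x\le\lambda. \tag{15}$$

### 3.3 The two bridges

Let $m=\log^4\lambda$ and $\lambda'=\lambda-m$. By (7) and (15), w.h.p. $|\xi(\pm x)|\le C\rho m$ for $x\in[\lambda',\lambda]$. By Lemma 4(b) and (1), w.h.p.
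$$\mathcal P_2(\pm x)-\lambda^2+2\lambda x\le\rho-(\lambda-x)^2,\qquad 0\le x\le\lambda.$$

The event $E$ depends only on $\mathcal P_1(0)$. So the Gibbs property holds under $\mathbb P_\lambda$, jointly on $[-\lambda',0]$ and $[0,\lambda']$. A free bridge from $0$ to $0$ on $[0,\lambda']$ stays above $-(\lambda-x)$ with probability at least $1-e^{-m}$. Since $\rho=o(m)$, we also have $-z-C\rho m>\rho-z^2$ for $z\ge m$. Thus, w.h.p., the avoidance condition has probability $1-o(1)$ for free bridges.

After subtracting their linear interpolations, the processes $\xi(\pm\,\cdot)$ on $[0,\lambda']$ are therefore within $o(1)$ in total variation of two independent free bridges. We may couple them with independent variance-$2$ bridges $b_\pm$ from $0$ to $0$ on $[0,\lambda]$, so that w.h.p. $\xi(\pm x)-b_\pm(x)$ is affine on $[0,\lambda']$. Since w.h.p. $|b_\pm|\le m$ on $[\lambda',\lambda]$, we get
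$$|\xi(\pm x)-b_\pm(x)|\le\lambda^{-1/2}+C\rho m\,x/\lambda,\qquad0\le x\le\lambda. \tag{16}$$
Set $\mathbb B_\pm(r)=b_\pm(\lambda(1-r))/\sqrt{2\lambda}$. Then (15) and (16) prove (a), and (14) completes (b). ∎

We record two consequences. First, w.h.p.
$$H(x,t)=\lambda^2t-2\lambda|x|+O(\lambda^{3/5})\qquad\text{for }t\le1,\ |x|\le\lambda t. \tag{17}$$
Second, by (16),
$$(\hat\beta,\xi)\Rightarrow(\mathbb B,B)\text{ locally uniformly},\qquad\sup_{|y|\le\lambda}(\xi(y)-|y|)\text{ is tight}. \tag{18}$$
Here $B$ is independent of $\mathbb B$, because the covariance of $b_\pm(x)$ and $\mathbb B_\pm(r)$ is $O(\lambda^{-1/2})$ for fixed $x$.

## 4. The Airy process conditioned at one point

Let $\mathcal A(x)=H(x,1)+x^2$.

**Proposition 6.** Let $(v_i,\alpha_i)$ be finitely many distinct pairs with $|v_i|\ge1$, and let $x_i=v_i\mu+\alpha_i+o(1)$. Conditionally on $\mathcal A(0)\ge\mu^2$, as $\mu\to\infty$,
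$$(\mathcal A(x_i))_i\Rightarrow\big(\mathfrak h^{(0,v_i)}(\alpha_i,1)+\alpha_i^2\big)_i .$$

*Proof.* **Reduction to a determinant.** Fix thresholds $r_i$ and let $D=\bigcup_i\{x_i\}\times(r_i,\infty)$. Let $N$ count the points of the determinantal process in $\{0\}\times[\mu^2,\mu^2+1]$. We have $\mathbb EN(N-1)\le(\mathbb EN)^2$ and $\mathbb EN\to0$. Together with (3), this gives
$$\mathbb E\big|N-1_{\{\mathcal A(0)\ge\mu^2\}}\big|=o\big(\mathbb P(\mathcal A(0)\ge\mu^2)\big).$$
So we may replace the conditioning by size-biasing by $N$. With $p=(0,\ell)$, inclusion–exclusion and the Schur complement formula give
$$\mathbb E[N;\text{ no point in }D]=\int_{\mu^2}^{\mu^2+1}\mathsf K(p,p)\det(1-\mathsf K^p)_D\,d\ell,$$
$$\mathsf K^p(u,u')=\mathsf K(u,u')-\frac{\mathsf K(u,p)\mathsf K(p,u')}{\mathsf K(p,p)},$$
where the determinant denotes the Fredholm series. It suffices to find its limit along any sequence of such $\ell$. Since $\sqrt\ell=\mu+o(1)$, we may take $\ell=\mu^2$.

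**The rank-one term.** Let $R(z)=\mathrm{Ai}(\ell+z)/\mathrm{Ai}(\ell)$ and $\kappa=-R'(0)=\mu+o(1)$. The Airy asymptotics give $e^{\mu z}R(z)\to1$ locally uniformly. Moreover,
$$|R(z)|\le e^{-\kappa z}\qquad\text{for all real }z. \tag{19}$$
Indeed, $\mathrm{Ai}$ is log-concave to the right of its largest zero, and $|\mathrm{Ai}|$ attains its global maximum there. Hence $k:=\int_0^\infty R^2\sim1/(2\mu)$.

For $u=(x,a)\in D$, with parameters $(v,\alpha)$, define
$$\phi(u)=\frac1k\int_0^\infty e^{-z|x|}\mathrm{Ai}(a+z)R(z)\,dz,\qquad\psi(u)=\int_{-\infty}^0e^{z|x|}\mathrm{Ai}(a+z)R(z)\,dz.$$
For $u'=(x',b)\in D$, with parameters $(v',\alpha')$, the definition of $\mathsf K$ gives
$$(\mathsf K^p-\mathsf K)(u,u')=\begin{cases}\phi(u)\psi(u'),&v,v'>0,\\ \psi(u)\phi(u'),&v,v'<0,\\ -k\,\phi(u)\phi(u'),&v>0>v',\\ -k^{-1}\psi(u)\psi(u'),&v<0<v'.\end{cases} \tag{20}$$

For every $A>0$ we have $|\mathrm{Ai}(y)|\le C_Ae^{-Ay}$ on $\mathbb R$. Hence
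$$\phi(u)\to\frac{2\,\mathrm{Ai}(a)}{1+|v|},\qquad|\phi(u)|\le C_Ae^{-Aa}.$$
If $|v|>1$, then $|\psi(u)|\le C/\mu$ by (19). If $v=1$, write $\int_{-\infty}^0=\int_{\mathbb R}-\int_0^\infty$. By (4), the integral over $\mathbb R$ equals
$$(1+o(1))\exp\Big(\frac{(x-\mu)^3(x+3\mu)}{12x}-\frac{a(x^2-\mu^2)}{2x}-\frac{a^2}{4x}\Big),$$
with $o(1)$ independent of $a$. Thus $\psi(u)\to\psi_\alpha(a)$, as defined in (6). Likewise $\psi(u)\to\psi_{-\alpha}(a)$ if $v=-1$. In all cases $|\psi(u)|\le Ce^{C_0a}$ on $D$, for a fixed $C_0$.

If $v\ne v'$, then $|\mathsf K(u,u')|\le C_A\mu^{-1}e^{-A(a+b)}$. If $v>v'$, then also $\mu\mathsf K(u,u')\to\mathrm{Ai}(a)\mathrm{Ai}(b)/(v-v')$. If $v=v'$, then $\mathsf K(u,u')\to\mathsf K(\alpha,a;\alpha',b)$, and (4) gives
$$|\mathsf K(u,u')|\le C_Ae^{-A(a+b)}+Ce^{-c(a+b)-c(a-b)^2}.$$

**The limit.** Replace $\mathsf K^p(u,u')$ by $\chi(u)\mathsf K^p(u,u')/\chi(u')$, where $\chi(u)=(\sqrt\mu\,e^{(C_0+1)a})^{\operatorname{sgn}v}$. This does not change the determinant. By the estimates above, the new kernel converges pointwise and is bounded by $Ce^{-c(a+b)}$ on $D\times D$. By Hadamard's inequality and dominated convergence, the Fredholm series converges.

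Split the limiting kernel into blocks indexed by $(v,v')$, and consider $v\ne v'$ in (20).

- If $v,v'>0$, the block vanishes unless $v'=1$.
- If $v,v'<0$, it vanishes unless $v=-1$.
- If $v<0<v'$, it vanishes unless $(v,v')=(-1,1)$.
- If $v>0>v'$, it vanishes unless $|v|,|v'|>1$, because it is proportional to
$$\frac1{|v|+|v'|}-\frac2{(1+|v|)(1+|v'|)}=\frac{(|v|-1)(|v'|-1)}{(|v|+|v'|)(1+|v|)(1+|v'|)}.$$

So every nonzero off-diagonal block has $v\in\{-1\}\cup(1,\infty)$ and $v'\in\{1\}\cup(-\infty,-1)$. The kernel is therefore block triangular, and its determinant factorizes over the values of $v$.

Up to conjugation, the diagonal block is the extended Airy kernel when $|v|>1$, and is (6) when $v=1$. The factor for $v=-1$ is identified by the reflection symmetry of $\mathcal A$. ∎

## 5. One profile on each ray

Fix $\mathcal W$, and fix $s\in(0,1)$ so small that $a+s<1$ for every $(a,v)\in\mathcal W$ with $a<1$. When $0<a<1$, normalize $H^w$ and $\mathfrak h^w$ to vanish at $(0,s)$. Put $f_w=H^w(\cdot,s)$.

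We use two geometric facts.

**(G1)** For fixed $w=(a,v)\ne w'$, we have $|\Gamma_w(t)-\Gamma_{w'}(t)|\ge c\lambda$ on compact subsets of $\{t>a\}$.

**(G2)** W.h.p., every geodesic from the origin to a point at bounded time and within $O(1)$ of the ray $w$ stays within $O(\rho)$ of $\Gamma_w$. Here the time of the point is also bounded away from $0$.

The first holds because the rays are disjoint. The second follows from Theorem 2(c), because $\Gamma_{x,t}(t')$ is $1$-Lipschitz in $x$ for $t'\le t$.

**Proposition 7.** Under $\mathbb P_\lambda$, the family $(\hat\beta,(f_w)_w)$ converges in finite-dimensional distributions to $(\mathbb B,(\mathfrak h^w(\cdot,s))_w)$, with all components independent. Moreover, $\sup_{|y|\le\sqrt\lambda}(f_w(y)-2|y|)$ is tight for each $w$.

*Proof.* We add the rays in order of decreasing $a$.

**Step 1: rays with $a=1$.** By Theorem 2(c), w.h.p. for all $|\alpha|\le\sqrt\lambda$,
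$$f_w(\alpha)=\max_{|y|\le\lambda}\{\xi(y)-2\lambda(|y|-vy)+\mathcal L^w(y,0;\alpha,s)\}. \tag{21}$$
At nonnegative times, these $\mathcal L^w$ are unconditioned landscapes, jointly independent of $(\hat\beta,\xi)$.

They are also asymptotically independent of each other. To see this, fix finitely many pairs of points at positive times. Apply Lemma 3(c) to tubes of width $\sqrt\lambda$ around the relevant parts of the rays, which are disjoint by (G1). By (1) and (2), the relevant geodesics stay in the tubes w.h.p., so the values at these pairs agree with those of independent landscapes. By continuity, every joint subsequential limit has independent components, including at time $0$.

By (18) and (1), the maximizers in (21) are tight for fixed $\alpha$, and the stated growth bound holds. The term $-2\lambda(|y|-vy)$ vanishes where $|y|=vy$, and tends to $-\infty$ locally uniformly elsewhere. So (18) gives the claimed joint limit for $\hat\beta$ and these rays.

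**Step 2: adding rays with $a<1$.** Since $\hat\beta$ is tight in $C[0,1]^2$, it suffices to observe it at finitely many times $r\in(0,1)$ different from all the values of $a$. By (15), we may replace $\beta_\pm(r)$ by $\xi(\pm\lambda(1-r))$. This is determined by the value of $H$ at time $1$ on the ray $(r,\pm1)$.

At each stage we add one ray with $0<a<1$. At the last stage we add all rays with $a=0$ together. Let $t=a+s$ and $X=H(\cdot,t)$. Let $Y$ be a bounded function of finitely many of the variables already treated. It depends on finitely many values $H(q)$, where each $q$ has time at least $t$ and lies within $O(1)$ of a ray not being added. Define
$$I=\{x:|x-v\lambda s|\ge\lambda^{2/3}\}\ \text{ if }a>0,\qquad I=\{x:|x|\le(s-\eta)\lambda\}\ \text{ if }a=0.$$
Here $\eta>0$ is smaller than $s$, all the times $r$, and all positive values of $a$.

By (G1) and (G2), w.h.p. the geodesics to these points $q$, and to $(0,1)$, lie in $I$ at time $t$. Let $\mathcal G$ be generated by $X|_I$ and the landscape after time $t$. Restricting the composition law at time $t$ to $I$ gives a $\mathcal G$-measurable event $E'\subset E$ and a bounded $\mathcal G$-measurable variable $Y'$ with $\mathbb P_\lambda(E',\,Y=Y')\to1$. Hence, for any event $U$,
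$$\mathbb E_\lambda[Y1_U]=\mathbb E_\lambda\big[Y\,\mathbb P(U\mid\mathcal G)\big]+o(1). \tag{22}$$
This remains true if $\mathcal G$ is enlarged. So it suffices to show that the $\mathbb P$-conditional law of the new variables given $\mathcal G$ converges to the claimed limit, in $\mathbb P_\lambda$-probability.

**Step 3: a ray with $0<a<1$.** Enlarge $\mathcal G$ by the second line of the ensemble of $X$. Subtract $\lambda^2t-2\lambda|x|$ from both lines. Given $\mathcal G$, the top line on the interval $I^c$ is a Brownian bridge conditioned to stay above the second line.

By (17), w.h.p. its endpoint values are $O(\lambda^{3/5})$. By Lemma 4(b) and (1), w.h.p. the obstacle is at most $\rho-(\lambda t-|x|)^2/t\le-c\lambda^2$ on this interval. So the conditional law is within $o(1)$ in total variation of a free bridge of duration $2\lambda^{2/3}$ and slope $o(1)$.

Recentred at its midpoint, this bridge converges locally to $B$ and satisfies the stated growth bound. By (F5), $B$ has the law of $\mathfrak h^w(\cdot,s)$.

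**Step 4: rays with $a=0$.** Now $t=s$. Let $U=\{f_{w_i}(\alpha_i)\le r_i\text{ for all }i\}$ be an event involving these rays, and let $p_U$ be its claimed limiting probability. Put $\mu_\pm=\lambda\pm\lambda^{-1/4}$.

For $x=v\lambda s+\alpha$ we have $f_w(\alpha)=X(x)+x^2/s-\alpha^2/s$, and also $x=v\mu_\pm s+\alpha+o(1)$. So Proposition 6 and scaling give
$$\mathbb P\big(U\mid X(0)\ge s\mu_\pm^2\big)\to p_U .$$

Let $\varphi_\pm(x)=s\lambda^2-2\lambda|x|\pm\lambda^{2/3}$, and define
$$G_+=\{X(0)\ge s\mu_+^2,\ X>\varphi_+\text{ on }I\},\qquad G_-=\{X(0)\ge s\mu_-^2,\ X<\varphi_-\text{ on }I\}.$$
On $I$ we have
$$\pm\big[(s\mu_\pm^2-2\mu_\pm|x|)-(s\lambda^2-2\lambda|x|)\big]\ge\eta\lambda^{3/4}.$$
Thus (17), rescaled to conditioning time $s$, shows that $\mathbb P(G_\pm\mid X(0)\ge s\mu_\pm^2)\to1$. It follows that $\mathbb P(U\mid G_\pm)\to p_U$.

Under $\mathbb P$, the landscape after time $s$ is independent of $X$. So Lemma 4(a) gives
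$$\mathbb P(U\mid G_+)\le\mathbb P(U\mid\mathcal G)\le\mathbb P(U\mid G_-)\quad\text{a.s. on }\{\varphi_-<X<\varphi_+\text{ on }I\}.$$
This event holds w.h.p. under $\mathbb P_\lambda$, by (17). With (22), this proves the joint convergence.

**Step 5: the growth bound for $a=0$.** Let $f=H^w(\cdot,1)$. The value $f(0)$ is tight by Proposition 6. Also $f(\pm\lambda)\le1$ w.h.p.: either this value is $\xi(0)$, or it is at most $-c\lambda^2$ by Theorem 2(b). By Lemma 4(b), shear invariance and (1), the second line in these coordinates lies below $M-1-|y|$ on $[-\lambda,\lambda]$, with probability close to one for large $M$.

Neither of the intervals $y\in[-\lambda,0]$ and $y\in[0,\lambda]$ contains the conditioning point in its interior. So the Gibbs property holds on both under $\mathbb P_\lambda$. When the three endpoint values are at most $M$ and the obstacle bound holds, $f$ on each interval is dominated by a bridge from $M$ to $M$ conditioned to stay above $M-1-|y|$. That bridge reaches $2M+|y|$ with probability at most $e^{-M}/(1-e^{-1})$. Hence $\sup_{|y|\le\lambda}(f(y)-|y|)$ is tight.

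Finally, $f_w(y)\le f(y)-\mathcal L^w(y,s;y,1)$. By Lemma 3(a) and (1), we have $\mathcal L^w(y,s;y,1)\ge-M-|y|$ for all $y$, with $\mathbb P_\lambda$-probability close to one for large $M$. This gives the growth bound. ∎

## 6. Proof of Theorem 1

For $f\in C[-M,M]$ and compact $K\subset\mathbb R\times(s,\infty)$, let $Q_M(f)$ be the law on $C(K)$, under $\mathbb P$, of
$$(\alpha,\tau)\mapsto\max_{|y|\le M}\{f(y)+\mathcal L(y,s;\alpha,\tau)\}.$$

### 6.1 A strong Feller property

**Lemma 8.** The map $f\mapsto Q_M(f)$ is continuous from the uniform norm to total variation.

*Proof.* Choose a time strictly between $s$ and the times in $K$. By (1) and (2), all geodesics from $[-M,M]\times\{s\}$ to $K$ cross that time within a random compact interval that does not depend on $f$. By independence of increments, it suffices to prove the lemma for the profile at that time on an arbitrary fixed compact interval. After scaling and translation, this profile is
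$$h^f(y)=\max_{x\in J}\{f(x)+\mathcal S(x,y)\},\qquad y\in[1,y_0],$$
where $\mathcal S(x,y)=\mathcal L(x,0;y,1)$ and $J\subset[1,\infty)$ is a compact interval.

Write $\mathcal P[(x,j)\to(y,i)]$ for the last passage value across lines $j,j-1,\dots,i$ of the line ensemble. It depends only on their increments. Let $\mathcal F_-=\sigma(\mathcal P_i(x):i\ge1,\ x\le0)$. Sarkar and Virág [SV, Section 3] prove the following, in the defining coupling of $\mathcal S$ and $\mathcal P$. There are finite $\mathcal F_-$-measurable variables $c_j(x)\le\mathcal S(x,0)$ and an almost surely finite $k_0$ such that
$$\mathcal S(x,y)=\max_{j\le k}\{c_j(x)+\mathcal P[(0,j)\to(y,1)]\}$$
for all $k\ge k_0$, $x\in J\cap\mathbb Q$ and $y\in[1,y_0]$.

Put $g_j^f=\sup_{x\in J\cap\mathbb Q}(f(x)+c_j(x))$. These variables are $\mathcal F_-$-measurable and $1$-Lipschitz in $f$. On $\{k_0\le k\}$ we have $h^f=\Phi(g^f,\omega)$, where $\omega$ denotes the increments of the top $k$ lines on $[0,y_0]$ and
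$$\Phi(g,\omega)(y)=\max_{j\le k}\{g_j+\omega[(0,j)\to(y,1)]\}.$$

By the Gibbs property for $k$ lines [CH], the conditional law of $\omega$ given $\mathcal F_-$ has a density with respect to Wiener measure. It therefore suffices to show, for each fixed $k$ and each fixed density, that the law of $\Phi(g,\omega)$ is continuous in $g\in\mathbb R^k$ in total variation.

By martingale convergence, the density is an $L^1$ limit of densities depending only on the increments after some time $\delta\in(0,1)$. The resulting error is uniform in $g$, so we may assume that the density has this form. Now $\Phi(g,\omega)$ is a fixed function of the increments after $\delta$ and of the vector
$$Z_i=\max_{i\le j\le k}\{g_j+\omega[(0,j)\to(\delta,i)]\},\qquad i\le k,$$
which is independent of them.

The vector $Z$ is the position at time $\delta$ of $k$ Brownian motions with one-sided reflection, started from $(\max_{j\ge i}g_j)_i$. By Warren [Wa, Proposition 8], their transition density is a determinant of derivatives and iterated integrals of the Gaussian density. In particular, it is continuous in the starting point. Scheffé's lemma finishes the proof. ∎

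### 6.2 Decoupling the rays

Sample $(\hat\beta,(f_w)_w)$ under $\mathbb P_\lambda$. Then, independently for each $w$, sample a field with law $Q_M(f_w)$. Let $\nu_{\lambda,M}$ be the joint law of $\hat\beta$ and these fields.

**Lemma 9.** We have
$$\lim_{M\to\infty}\limsup_{\lambda\to\infty}d_{\mathrm{TV}}\Big(\mathrm{Law}_{\mathbb P_\lambda}\big(\hat\beta,(H^w|_K)_w\big),\ \nu_{\lambda,M}\Big)=0.$$

*Proof.* Take $T$ with $K\subset\mathbb R\times(s,T)$, and define the tubes
$$U_w=\{(v\lambda\tau+\alpha,a+\tau):|\alpha|<\sqrt\lambda,\ s<\tau<T\}.$$
By (G1) their closures are disjoint. Let $U_0$ be the complement of these closures. Use Lemma 3(c) to couple $\mathcal L$ with independent landscapes $\mathcal L_0$ and $(\mathcal L_w)_w$.

Let $\Xi(\mathcal L)=(\hat\beta,(f_w|_{[-M,M]})_w)$. Let $G(\mathcal L)$ be the event that $E$ holds and that the following paths lie in $U_0$, apart from their terminal points: the spine, and all geodesics from the origin to $(v\lambda s+y,a+s)$ with $|y|\le M$ and $w\in\mathcal W$. By (G1), (G2) and (9), $\mathbb P(G(\mathcal L))\sim\mathbb P(E)$.

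Let $E_0=\{\mathcal L_0(0,0;0,1)\ge\lambda^2\}$. By Lemma 3(c), $G(\mathcal L)\subset E_0$. Since $\mathbb P(E_0)=\mathbb P(E)$, it follows that
$$\mathbb P(E\,\triangle\,E_0)=o(\mathbb P(E)).$$
So we may condition the whole coupling on $E_0$ instead of $E$, at a cost $o(1)$ in total variation.

Under this conditioning, $G(\mathcal L)\cap G(\mathcal L_0)$ holds w.h.p. On that event, Lemma 3(c) in both directions and uniqueness of the spine give $\Xi(\mathcal L)=\Xi(\mathcal L_0)$. Moreover, the sheared landscapes $\hat{\mathcal L}_w:=(\mathcal L_w)^w$ are independent unconditioned landscapes, independent of $\Xi(\mathcal L_0)$.

By (G2), w.h.p. the geodesics defining $H^w|_K$ stay in $U_w$ after time $a+s$. So Lemma 3(c) gives, on $K$,
$$H^w(\alpha,\tau)\le\max_{|y|\le\sqrt\lambda}\{f_w(y)+\hat{\mathcal L}_w(y,s;\alpha,\tau)\}.$$
By (1) and (2), w.h.p. the $\hat{\mathcal L}_w$-geodesics from $[-M,M]\times\{s\}$ to $K$ also stay in the tube. Therefore
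$$H^w(\alpha,\tau)\ge\max_{|y|\le M}\{f_w(y)+\hat{\mathcal L}_w(y,s;\alpha,\tau)\}.$$
Proposition 7 gives tightness of $f_w(0)$ and a linear upper bound on $f_w$. By (1), $\hat{\mathcal L}_w$ decays quadratically in $y$. So the two maxima coincide on $K$, except with a probability whose upper limit in $\lambda$ tends to $0$ as $M\to\infty$. ∎

### 6.3 Conclusion

Given $K$ and $\mathcal W$, choose $s$ as in Section 5 with $K\subset\mathbb R\times(s,\infty)$.

We first show that each $f_w$ is tight in $C[-M,M]$. Apply Lemma 9 with $s/2$ in place of $s$, the compact set $[-M,M]\times\{s\}$, and a large cutoff $M'$. For any $f$, the modulus of continuity of
$$\alpha\mapsto\max_{|y|\le M'}\{f(y)+\mathcal L(y,s/2;\alpha,s)\}$$
is bounded by that of $\mathcal L$ on a fixed compact set. Since $f_w(0)$ is tight, tightness of $f_w$ follows.

Thus the convergence in Proposition 7 holds in law in $C[0,1]^2\times C[-M,M]^{\mathcal W}$. By Skorokhod's representation we may assume that it holds almost surely. Lemma 8 then gives
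$$\bigotimes_wQ_M(f_w)\longrightarrow\bigotimes_wQ_M\big(\mathfrak h^w(\cdot,s)\big)\quad\text{in total variation, almost surely.}$$
By bounded convergence and the independence in Proposition 7,
$$\mathbb E_\lambda\Big[g(\hat\beta)\bigotimes_wQ_M(f_w)\Big]\longrightarrow\mathbb E[g(\mathbb B)]\ \bigotimes_w\mathbb E\big[Q_M(\mathfrak h^w(\cdot,s))\big]$$
in the total variation norm on signed measures.

By the Markov property and (1), $\mathbb E[Q_M(\mathfrak h^w(\cdot,s))]$ converges in total variation to the law of $\mathfrak h^w|_K$ as $M\to\infty$. Lemma 9 now completes the proof of Theorem 1. ∎
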